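\documentclass[12pt, a4paper, leqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{esint}

\newcommand{\Rn}{{\mathbb{R}^n}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\px}{{p(\cdot)}}
\newcommand{\rx}{{r(\cdot)}}
\newcommand{\Plog}{{\mathcal P_0^{\log}}}
\newcommand{\wL}{{w\text{-}L}}
\newcommand{\loc}{{\rm loc}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\diam}{diam}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\phi{\varphi}
\def\rho{\varrho}
\def\epsilon{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Weak Lebesgue estimates for the $p(\cdot)$-Laplace equation]
{A short proof of the weak Lebesgue estimates for the $p(\cdot)$-Laplace equation and the Wolff potential}
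\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the borderline integrability theorem of Almeida, Harjulehto, H\"ast\"o and Lukkari for the $\px$-Laplace equation with $L^1$ data. For $p^+<n$ the proof needs only truncations and the classical Sobolev inequality, and it works up to the boundary. Their weak-type theorem for the Wolff potential, which gives the remaining cases, is derived from a single covering argument.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the integrability of solutions to the problem
\begin{equation}\label{eq:dirichlet}
  \begin{cases}
    -\dive(|\nabla u|^{p(x)-2}\nabla u)=\mu&\text{in }\Omega,\\
    u=0& \text{on }\partial \Omega,
  \end{cases}
\end{equation}
where $\Omega\subset\Rn$ is open and bounded, $n\ge2$, and $\mu$ is an $L^1$ function or a finite measure. The critical exponents for $u$ and $\nabla u$ are
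\begin{equation}\label{eq:exponents}
  s:=\frac{n(p-1)}{n-p}\quad\text{and}\quad q:=\frac{n(p-1)}{n-1}.
\end{equation}
Sanch\'on and Urbano proved integrability below the critical level and asked about the borderline case \cite[Remark~3.3]{SU}. Almeida, Harjulehto, H\"ast\"o and Lukkari \cite[Theorem~1.5]{AHHL} gave the answer: if $p$ is H\"older continuous, $p^-\ge 2$ and $\mu\in L^1(\Omega)$, then every solution obtained as a limit of approximations (SOLA) satisfies $u\in \wL^{s(\cdot)}_\loc(\Omega)$ and $|\nabla u|\in \wL^{q(\cdot)}_\loc(\Omega)$. Here the first inclusion presupposes that $p<n$.

Their proof has two parts. First, $u$ and $\nabla u$ are bounded pointwise by the Wolff potentials
\[
  \W^{\mu}_{\alpha,p}(x):=\int_0^\infty\bigg(\frac{|\mu|(B(x,\rho))}{\rho^{\,n-\alpha(x)p(x)}}\bigg)^{1/(p(x)-1)}\frac{d\rho}{\rho}
\]
with $\alpha=1$ and $\alpha=1/p$, respectively. This is a theorem of B\"ogelein and Habermann \cite{BH}, which rests on $C^{1,\beta}$-regularity theory. Second, the Wolff potential is dominated by an iterated Riesz potential. To handle the outer Riesz potential, $\wL^{\px}$ is identified as a real interpolation space, the maximal operator is shown to be bounded on it, and the Riesz kernel is estimated in its predual.

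We show that for $p^+<n$ neither part is needed. The direct argument also gives more, since it is global and requires neither H\"older continuity nor $p^-\ge2$.

\begin{theorem}\label{thm:main}
Let $p$ be $\log$-H\"older continuous with $1<p^-\le p^+<n$, let $\mu$ be a finite signed Borel measure, and let $u$ be a SOLA to \eqref{eq:dirichlet}. Then
\[
  u\in \wL^{\frac{n(\px-1)}{n-\px}}(\Omega)\quad\text{and}\quad
  |\nabla u|\in \wL^{\frac{n(\px-1)}{n-1}}(\Omega).
\]
\end{theorem}

For constant $p$ this is due to B\'enilan et al.\ \cite{B6}, whose method builds on \cite{BG}. They estimate the set $\{|\nabla u|>\lambda\}$ by truncating $u$ at the height $\lambda^{(n-p)/(n-1)}$. The obstacle in our setting is that this height depends on $x$. We therefore fix $\lambda$ first and then cut $\Omega$ into cubes of side about $\lambda^{-\epsilon}$. However small $\epsilon>0$ is, $\lambda^{p(x)}$ is comparable to a constant on each cube, so the classical argument applies there. The cut-off functions cost a factor $\lambda^\epsilon$, but we arrange to pay it only on a set where $|u|$ is large. The smallness of that set makes up for the loss. The details are in Section~\ref{sect:dirichlet}.

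The general form of the result, \cite[Theorem~8.6]{AHHL}, also covers local solutions, data in $L^\rx$, and the gradient when $p^+\ge n$. For these cases we keep the pointwise estimates which are quoted in \cite{AHHL}, and replace Sections~4--7 of that paper by a one-page proof of the next theorem.

\begin{theorem}\label{thm:wolff}
Let $\alpha$, $p$ and $r$ be bounded and $\log$-H\"older continuous with $\alpha^->0$, $p^->1$, $r^-\ge1$ and $(\alpha pr)^+<n$. If $\mu\in L^{\rx}(\Omega)$, or if $r\equiv1$ and $\mu$ is a finite signed Borel measure in $\Omega$, then
\[
  \W^\mu_{\alpha,p}\in \wL^{\sigma(\cdot)}(\Omega),\quad\text{where}\quad
  \sigma:=\frac{nr(p-1)}{n-\alpha pr}.
\]
\end{theorem}

This is \cite[Theorem~7.2]{AHHL} without the hypothesis $p\ge 1+1/r-\alpha/n$. The proof, in Section~\ref{sect:wolff}, uses only the Vitali covering lemma. The general local statement follows in Theorem~\ref{thm:local}. No result of \cite{AHHL} is used. In particular, the auxiliary theorems of that paper on interpolation and weak-to-weak bounds are bypassed, and we do not reprove them.

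The ingredients of the proof of Theorem~\ref{thm:wolff} are old. Splitting a potential at a well-chosen radius is Hedberg's idea \cite{Hed}, and freezing a $\log$-H\"older exponent on small balls is the device used by Diening \cite{Die} for the maximal operator. The closest arguments are the weak-type estimates for the maximal operator in \cite{CFN} and for the Riesz potential in \cite[Theorem~4.3]{AHHL} and \cite[Theorem~4.1]{CD}. The saving comes from applying these ideas to the Wolff potential itself, so that no operator has to act on a weak space. For constant exponents the mapping properties can be found in \cite{Cia}; the recent note \cite{HH} extends them to Choquet integrals, again by way of the iterated Riesz potential. Let us also mention the gradient bounds of \cite{BaH} for $p^->2-1/n$ and the global bounds of \cite{BD} in Reifenberg flat domains. Both depend on regularity theory for the homogeneous equation.

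\section{Notation}

For a function $\sigma$ on $\Omega$ and a set $A$ meeting $\Omega$, we let $\sigma_A^-$ and $\sigma_A^+$ be the infimum and supremum of $\sigma$ over $A\cap\Omega$. The subscript is dropped when $A=\Omega$. The class $\Plog(\Omega)$ consists of those $\sigma$ with $0<\sigma^-\le\sigma^+<\infty$ which are \emph{$\log$-H\"older continuous}:
\[
  |\sigma(x)-\sigma(y)|\le \frac{c_\sigma}{\log(e+1/|x-y|)}\quad\text{for } x,y\in\Omega .
\]
It is closed under products and quotients, so it contains the exponents in Theorems~\ref{thm:main} and~\ref{thm:wolff}.

The relation $A\lesssim B$ means that $A\le cB$, and $A\approx B$ means that $A\lesssim B\lesssim A$. The constant $c$ may depend on $n$, on $\diam\Omega$, and on the bounds and $\log$-H\"older constants in the hypotheses, including gaps such as $n-p^+$. It never depends on $\lambda$. Solutions and data are extended by zero outside $\Omega$.

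Let $\sigma\in\Plog(\Omega)$, $\epsilon>0$ and $L\ge1$. Then
\begin{equation}\label{eq:freeze}
  \lambda^{\sigma(x)}\approx\lambda^{\sigma(y)}\quad\text{whenever }\lambda\ge1\text{ and }|x-y|\le L\lambda^{-\epsilon},
\end{equation}
with constants depending on $c_\sigma$, $\epsilon$ and $L$. Indeed, $\epsilon\log\lambda\le\log L+\log(1/|x-y|)$, and so $|\sigma(x)-\sigma(y)|\log\lambda\le c_\sigma(1+\log L)/\epsilon$.

The Lebesgue space $L^{\sigma(\cdot)}(\Omega)$ and the \emph{weak Lebesgue space} $\wL^{\sigma(\cdot)}(\Omega)$ are defined by the finiteness of
\begin{align*}
  \|v\|_{\sigma(\cdot)}&:=\inf\Big\{t>0:\int_\Omega|v/t|^{\sigma(x)}\,dx\le1\Big\},\\
  \|v\|_{\wL^{\sigma(\cdot)}(\Omega)}&:=\sup_{\lambda>0}\lambda\,\|\chi_{\{|v|>\lambda\}}\|_{\sigma(\cdot)},
\end{align*}
respectively. To bound the second quantity it is enough to find $K\ge1$ such that
\begin{equation}\label{eq:criterion}
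  \int_{\{|v|>K\lambda\}}\lambda^{\sigma(x)}\,dx\le K\quad\text{for all }\lambda\ge1 .
\end{equation}
For $\lambda<1$ the integral is at most $|\Omega|$, so \eqref{eq:criterion} gives $\|v\|_{\wL^{\sigma(\cdot)}(\Omega)}\le K(K+|\Omega|)^{1/\sigma^-}$.

We refer to \cite{DHHR} for the Sobolev spaces $W^{1,\px}$ and $W_0^{1,\px}$. A function $u\in W^{1,\px}(\Omega)$ is a \emph{weak solution} with datum $f\in L^\infty(\Omega)$ if
\[
  \int_\Omega|\nabla u|^{p(x)-2}\nabla u\cdot\nabla\phi\,dx=\int_\Omega f\phi\,dx
  \quad\text{for all }\phi\in W_0^{1,\px}(\Omega).
\]
A \emph{SOLA} to \eqref{eq:dirichlet} is a limit $u$ of weak solutions $u_i\in W^{1,\px}_0(\Omega)$ whose data $f_i$ are bounded in $L^1(\Omega)$ and tend to $\mu$ weakly as measures. For Theorem~\ref{thm:main} we only need that $u_i\to u$ and $\nabla u_i\to\nabla u$ almost everywhere. The customary convergence in a Sobolev space implies this along a subsequence. (When $p^-\le2-1/n$, $\nabla u$ stands for the generalized gradient of \cite{B6}.)

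\section{Weak-type estimates for the Dirichlet problem}\label{sect:dirichlet}

In this section $p\in\Plog(\Omega)$, $1<p^-\le p^+<n$, and $s$ and $q$ are given by \eqref{eq:exponents}. We write $T_ku:=\max\{-k,\min\{u,k\}\}$.

Our only tool is the classical Sobolev--Poincar\'e inequality. If $Q$ is a cube, $m\in[1,p^+]$ is a constant, and $v\in W^{1,m}(Q)$ vanishes on at least half of $Q$, then
\begin{equation}\label{eq:sobolev}
  \Big(\int_Q|v|^{\frac{nm}{n-m}}\,dx\Big)^{\frac{n-m}{n}}\le c(n,p^+)\int_Q|\nabla v|^m\,dx .
\end{equation}
The first lemma is the constant exponent argument of \cite{B6}, carried out in one cube and above a level $h$.

\begin{lemma}\label{lem:cube}
Let $u\in W_0^{1,\px}(\Omega)$ and $h,A\ge0$. Let $Q$ be a cube which meets $\Omega$ and satisfies $|\{|u|>h\}|\le\frac12|Q|$. Suppose that
\begin{equation}\label{eq:cube-energy}
  \int_{Q\cap\{h<|u|<h+k\}}\big(1+|\nabla u|^{p(x)}\big)\,dx\le Ak\quad\text{for all }k\ge1 .
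\end{equation}
Then, for all $\lambda\ge1$,
\[
  \lambda^{s_Q^-}\,\big|Q\cap\{|u|\ge h+\lambda\}\big|
  +\lambda^{q_Q^-}\,\big|Q\cap\{|u|>h,\ |\nabla u|>\lambda\}\big|
  \le c(n,p^+)\big(A+A^{\frac n{n-p^+}}\big).
\]
\end{lemma}

\begin{proof}
Put $m:=p_Q^-$. Since $s$ and $q$ increase with $p$, we have $s_Q^-=\frac{n(m-1)}{n-m}$ and $q_Q^-=\frac{n(m-1)}{n-1}$. Let $k\ge1$. The function $v:=T_{h+k}u-T_hu$ vanishes on at least half of $Q$, and $|v|=k$ where $|u|\ge h+k$. Moreover, $\int_Q|\nabla v|^m\,dx\le Ak$ by \eqref{eq:cube-energy}. Hence \eqref{eq:sobolev} and Chebyshev's inequality give
\begin{align*}
  \big|Q\cap\{|u|\ge h+k\}\big|&\le c(n,p^+)\,A^{\frac n{n-m}}\,k^{-s_Q^-},\\
  \big|Q\cap\{h<|u|<h+k,\ |\nabla u|>\lambda\}\big|&\le Ak\lambda^{-m}.
\end{align*}
Note that $A^{n/(n-m)}\le A+A^{n/(n-p^+)}$. For the first term of the claim, take $k=\lambda$ in the first inequality. For the second term, add the two inequalities with $k=\lambda^{(n-m)/(n-1)}$, for which $k^{-s_Q^-}=k\lambda^{-m}=\lambda^{-q_Q^-}$.
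\end{proof}

We first apply the lemma to cubes of fixed size, which gives a rough bound. We then apply it to cubes which shrink as $\lambda$ grows.

\begin{proposition}\label{prop:apriori}
Let $u\in W_0^{1,\px}(\Omega)$ be a weak solution with datum $f\in L^\infty(\Omega)$, where $\|f\|_1\le M$. Then
\[
  \int_{\{|u|>2\lambda\}}\lambda^{s(x)}\,dx+\int_{\{|\nabla u|>\lambda\}}\lambda^{q(x)}\,dx\lesssim1
  \quad\text{for all }\lambda\ge1 .
\]
The constant depends on $f$ only through $M$.
\end{proposition}

\begin{proof}
Testing the equation with $T_ku$, we obtain
\begin{equation}\label{eq:energy}
  \int_{\{|u|\le k\}}|\nabla u|^{p(x)}\,dx\le Mk\quad\text{for all }k>0 .
\end{equation}
Thus \eqref{eq:cube-energy} holds in every cube with $A=|\Omega|+M(h+1)$.

\emph{Step 1: a rough bound.}
We use Lemma~\ref{lem:cube} with $h=0$ in one cube $Q\supset\Omega$ with $|Q|\ge2|\Omega|$. This gives
\begin{equation}\label{eq:rough}
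  |\{|u|>h\}|\lesssim h^{-s^-}\quad\text{for all }h\ge1 .
\end{equation}
Next let $\tau:=\frac{n+1}{n}(p-1)$, so that $q-\tau=\frac{p-1}{n(n-1)}\gtrsim1$. By the uniform continuity of $p$, we can cover $\Omega$ by a bounded number of congruent cubes $Q$ of side $\approx1$, each meeting $\Omega$, such that $q_Q^--\tau_Q^+\gtrsim1$. By \eqref{eq:rough} there is a level $h_0\approx1$ with $|\{|u|>h_0\}|\le\frac12|Q|$. The lemma now yields
\[
  \big|Q\cap\{|u|>h_0,\ |\nabla u|>t\}\big|\lesssim t^{-q_Q^-}\quad\text{for all }t\ge1 .
\]
Integration against $t^{\tau_Q^+-1}\,dt$ bounds the integral of $|\nabla u|^{\tau(x)}\le 1+|\nabla u|^{\tau_Q^+}$ over $Q\cap\{|u|>h_0\}$. On $\{|u|\le h_0\}$ we use \eqref{eq:energy} and $\tau<q<p$. Altogether, $\int_\Omega|\nabla u|^{\tau(x)}\,dx\lesssim1$. By H\"older's inequality and \eqref{eq:rough}, there is a constant $C_0\approx1$ such that
\begin{equation}\label{eq:tail}
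  \int_{\{|u|>h\}}\big(1+|\nabla u|^{p(x)-1}\big)\,dx\le C_0h^{-\beta}
  \quad\text{for all }h\ge1,\qquad\beta:=\frac{s^-}{n+1}.
\end{equation}

\emph{Step 2: the sharp bound.}
Fix $\lambda\ge1$ and set
\[
  \theta:=\frac{n-p^+}{n-1}\in(0,1),\qquad h:=\lambda^\theta,\qquad \ell:=(2C_0h^{-\beta})^{1/n}.
\]
Since $p-q=\frac{n-p}{n-1}\ge\theta$, inequality \eqref{eq:energy} takes care of the set where $u$ is small:
\begin{equation}\label{eq:low}
  \int_{\{|u|\le h,\ |\nabla u|>\lambda\}}\lambda^{q(x)}\,dx
  \le\lambda^{-\theta}\int_{\{|u|\le h\}}|\nabla u|^{p(x)}\,dx\le M .
\end{equation}

Now let $Q$ run through the cubes of a grid of side $\ell$ which meet $\Omega$, and define
\[
  g:=|f|+\Big(1+\frac2\ell\,|\nabla u|^{p(x)-1}\Big)\chi_{\{|u|>h\}},
  \qquad A_Q:=\int_{2Q}g\,dx .
\]
By \eqref{eq:tail} and the choice of $\ell$, we have $|\{|u|>h\}|\le\frac12|Q|$ and
\[
  \sum_QA_Q\le2^n\int_\Omega g\,dx\le2^n\big(M+|\Omega|+\ell^{\,n-1}\big)\lesssim1 .
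\]
Let $\eta$ be a Lipschitz function with $\chi_Q\le\eta\le\chi_{2Q}$ and $|\nabla\eta|\le2/\ell$. We test the equation with $\eta v$, where $v:=T_{h+k}u-T_hu$. Since $|v|\le k\chi_{\{|u|>h\}}$, we get
\[
  \int_{\{h<|u|<h+k\}}\eta\,|\nabla u|^{p(x)}\,dx
  \le k\int_{2Q}|f|\,dx+\frac{2k}\ell\int_{2Q\cap\{|u|>h\}}|\nabla u|^{p(x)-1}\,dx .
\]
Hence \eqref{eq:cube-energy} holds with $A=A_Q$.

Finally, $\ell\approx\lambda^{-\beta\theta/n}$. So \eqref{eq:freeze} shows that $\lambda^{s(x)}\approx\lambda^{s_Q^-}$ and $\lambda^{q(x)}\approx\lambda^{q_Q^-}$ in $Q\cap\Omega$. We sum the estimates of Lemma~\ref{lem:cube} over the cubes and use $h\le\lambda$:
\[
  \int_{\{|u|>2\lambda\}}\lambda^{s(x)}\,dx+\int_{\{|u|>h,\ |\nabla u|>\lambda\}}\lambda^{q(x)}\,dx
  \lesssim\sum_QA_Q+\Big(\sum_QA_Q\Big)^{\frac n{n-p^+}}\lesssim1 .
\]
Adding \eqref{eq:low} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
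Proposition~\ref{prop:apriori} applies to the approximating solutions $u_i$ with $M:=\sup_i\|f_i\|_1$. For every $t>0$ we have $\chi_{\{|u|>t\}}\le\liminf_i\chi_{\{|u_i|>t\}}$ almost everywhere, and likewise for the gradients. By Fatou's lemma the estimate of the proposition holds for $u$, and \eqref{eq:criterion} gives the claim.
\end{proof}

The same proof works for the equation $-\dive a(x,\nabla u)=\mu$ whenever $a$ is a Carath\'eodory function with $a(x,\xi)\cdot\xi\gtrsim|\xi|^{p(x)}$ and $|a(x,\xi)|\lesssim|\xi|^{p(x)-1}$.

\section{The Wolff potential}\label{sect:wolff}

This section is independent of the previous one. Once more we fix the level $\lambda$ first. We then discard the points around which the datum is too concentrated, and compute the potential at all other points.

\begin{proof}[Proof of Theorem~\ref{thm:wolff}]
If $\mu=f\in L^\rx(\Omega)$, let $N:=\|f\|_\rx$ and $d\nu:=|f(y)|^{r(y)}\,dy$ in $\Omega$. If $r\equiv1$ and $\mu$ is a measure, let $N:=|\mu|(\Omega)$ and $\nu:=|\mu|$. We show that
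\begin{equation}\label{eq:wolff-norm}
  \|\W^\mu_{\alpha,p}\|_{\wL^{\sigma(\cdot)}(\Omega)}\lesssim\max\big\{N^{\frac1{p^--1}},N^{\frac1{p^+-1}}\big\}.
\end{equation}
Multiplying $\mu$ by $c>0$ multiplies the potential by $c^{1/(p(x)-1)}$, so we may assume that $N=1$. Then $\nu(\Rn)\le1$. Fix $\lambda\ge1$ and consider the open set
\[
  E:=\big\{x\in\Omega:\ \nu(B(x,\rho))>\lambda^{\sigma(x)}\rho^n\text{ for some }\rho>0\big\}.
\]

\emph{Step 1: the set $E$ is small.}
Every ball in the definition of $E$ has radius at most $\lambda^{-\sigma^-/n}$. By the Vitali covering lemma, there are countably many disjoint such balls $B_i=B(x_i,\rho_i)$ with $E\subset\bigcup_i5B_i$. By \eqref{eq:freeze}, $\lambda^{\sigma(x)}\approx\lambda^{\sigma(x_i)}$ in $5B_i\cap\Omega$. Therefore
\begin{equation}\label{eq:E}
  \int_E\lambda^{\sigma(x)}\,dx\lesssim\sum_i\lambda^{\sigma(x_i)}\rho_i^n\le\sum_i\nu(B_i)\le1 .
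\end{equation}

\emph{Step 2: the potential outside $E$.}
Let $x\in\Omega\setminus E$ and $\delta:=\lambda^{-\sigma(x)/n}\le1$. For $\rho>0$ write $B:=B(x,\rho)$ and $t:=\max\{\rho,\delta\}$. Then
\[
  \nu(B)\le\min\{(\rho/\delta)^n,1\}=(\rho/t)^n .
\]
We claim that
\begin{equation}\label{eq:growth}
  |\mu|(B)\lesssim\rho^n\,t^{-n/r(x)} .
\end{equation}
In the measure case this is the previous inequality, so let $\mu=f$. If $\rho\ge1$, then the right-hand side is at least $1$, while $\|f\|_1\le|\Omega|+1$. If $\rho<1$, then $|x-y|\le t\le1$ for $y\in B\cap\Omega$. We use \eqref{eq:freeze} for the exponent $n/r$ with $1/t$ in place of $\lambda$, and then the inequality $z\le1+z^{r(y)}$ for $z\ge0$:
\[
  t^{n/r(x)}|f(y)|\approx t^{n/r(y)}|f(y)|\le1+t^n|f(y)|^{r(y)} .
\]
The integral of the last expression over $B\cap\Omega$ is at most $|B|+t^n\nu(B)\lesssim\rho^n$. This proves \eqref{eq:growth}.

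We insert \eqref{eq:growth} in the definition of the potential. With all exponents evaluated at $x$, we have $\frac{n}{r(p-1)}-\frac{\alpha p}{p-1}=\frac n\sigma$, and so
\[
  \W^\mu_{\alpha,p}(x)
  \lesssim\delta^{-\frac n{r(p-1)}}\int_0^\delta\rho^{\frac{\alpha p}{p-1}}\,\frac{d\rho}\rho
  +\int_\delta^\infty\rho^{-\frac n\sigma}\,\frac{d\rho}\rho
  =\Big(\frac{p-1}{\alpha p}+\frac\sigma n\Big)\,\delta^{-\frac n\sigma}\lesssim\lambda .
\]
Thus $\{\W^\mu_{\alpha,p}>K\lambda\}\subset E$ for a constant $K$ independent of $\lambda$. Now \eqref{eq:wolff-norm} follows from \eqref{eq:E} and \eqref{eq:criterion}.
\end{proof}

The Riesz potential is a special case, since Fubini's theorem gives
\[
  \int_\Omega\frac{|f(y)|}{|x-y|^{n-\alpha(x)}}\,dy=(n-\alpha(x))\,\W^f_{\alpha/2,2}(x).
\]

\section{An application to local solutions}\label{sect:local}

It remains to deduce the general form of the theorem for the equation
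\begin{equation}\label{eq:local}
  -\dive(|\nabla u|^{p(x)-2}\nabla u)=\mu\quad\text{in }\Omega,
\end{equation}
where $\mu$ is a finite signed Borel measure. Two classes of solutions are involved.

For $p^-\ge2$, a \emph{local SOLA} is a function which in every ball $B\Subset\Omega$ is the limit in $W^{1,\px-1}(B)$ of weak solutions whose data $f_i\in L^\infty(B)$ approximate $\mu$. As usual, this means that $f_i\to\mu$ weakly as measures and $\limsup_i\int_K|f_i|\,dx\le|\mu|(K)$ for compact $K\subset B$. The last condition is automatic for non-negative $f_i$, for mollifications, and for sequences converging in $L^1$.

For \emph{$\px$-superharmonic functions} we follow \cite[Definition~2.1]{LMM}. We need these basic facts about such a function $u$, see \cite{HHKLM,Luk}. The truncations $\min\{u,k\}$ are weak supersolutions in $W^{1,\px}_\loc(\Omega)$, and $\nabla u$ is defined as the pointwise limit of their gradients. Both $|u|^{\px-1}$ and $|\nabla u|^{\px-1}$ are locally integrable, and \eqref{eq:local} is understood in the sense of distributions.

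The following pointwise estimates are the ones on which \cite{AHHL} relies as well. They are due to B\"ogelein and Habermann for SOLAs \cite[Theorem~1.4 and its proof]{BH}, and to Lukkari, Maeda and Marola for superharmonic functions \cite{LMM}. We have replaced the truncated potentials by the full ones, which are larger.

\begin{theorem}\label{thm:pointwise}
Let $p\in\Plog(\Omega)$, $p^->1$ and $\Omega'\Subset\Omega$.
\begin{itemize}
\item[(a)] Let $p^+<n$. Let $u$ be a positive $\px$-superharmonic solution of \eqref{eq:local}, or let $p^-\ge2$ and let $u$ be a local SOLA. Then there are $C,R,\gamma>0$ such that $u\in L^\gamma_\loc(\Omega)$ and, for almost every $x\in\Omega'$,
\[
  |u(x)|\le C\bigg[\Big(\fint_{B(x,R)}|u|^\gamma\,dy\Big)^{1/\gamma}+\W^\mu_{1,p}(x)+R\bigg].
\]
\item[(b)] Let $p$ be H\"older continuous with $p^-\ge2$, and let $u$ be a local SOLA. Then there are $C,R>0$ such that, for almost every $x\in\Omega'$,
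\[
  |\nabla u(x)|\le C\bigg[\fint_{B(x,R)}|\nabla u|\,dy+\W^\mu_{1/p,p}(x)+R\bigg].
\]
\end{itemize}
Here $2R<\operatorname{dist}(\Omega',\partial\Omega)$. The constants may depend on $\Omega'$, $\mu$ and $u$, but not on $x$.
\end{theorem}

To use (b) for superharmonic functions, we have to know that they are local SOLAs. This was proved in \cite{KLP} for constant $p$ and adapted in \cite[Theorem~8.2]{AHHL}. We include a version of the argument for completeness.

\begin{lemma}\label{lem:sola}
Let $p\in\Plog(\Omega)$ with $p^-\ge2$. Then every positive $\px$-superharmonic solution $u$ of \eqref{eq:local} is a local SOLA.
\end{lemma}

\begin{proof}
Fix a ball $B\Subset\Omega$, and set $u_k:=\min\{u,k\}$ and $F_k:=|\nabla u_k|^{p(x)-2}\nabla u_k$. The conjugate exponent $p'$ is $\log$-H\"older continuous and bounded, so mollifications converge in $L^{p'(\cdot)}_\loc$ \cite[Section~4.6]{DHHR}. Choose a mollification $G_k$ of $F_k$ with $\int_B|G_k-F_k|^{p'(x)}\,dx\le1/k$. The function $f_k:=-\dive G_k$ is smooth in $\overline B$, and it is non-negative because $u_k$ is a supersolution. Since $G_k\to|\nabla u|^{p(x)-2}\nabla u$ in $L^1(B)$, we have $f_k\to\mu$ as distributions, and hence weakly as measures.

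Let $w_k\in u_k+W_0^{1,\px}(B)$ be the weak solution with datum $f_k$. We test its equation with $w_k-u_k$ and use the monotonicity inequality for $p\ge2$:
\[
  2^{2-p^+}\int_B|\nabla(w_k-u_k)|^{p(x)}\,dx\le\int_B(G_k-F_k)\cdot\nabla(w_k-u_k)\,dx .
\]
By the inequalities of Young and Poincar\'e, $w_k-u_k\to0$ in $W^{1,\px}(B)$. By dominated convergence, $u_k\to u$ in $W^{1,\px-1}(B)$. Thus $w_k\to u$ in $W^{1,\px-1}(B)$.
\end{proof}

The last result contains \cite[Theorem~8.6]{AHHL}. In particular, it gives the gradient inclusion of \cite[Theorem~1.5]{AHHL} for all values of $p^+$.

\begin{theorem}\label{thm:local}
Let $p,r\in\Plog(\Omega)$ with $p^-\ge2$ and $r^-\ge1$. Let $\mu\in L^\rx(\Omega)$, or let $r\equiv1$ and let $\mu$ be a finite measure. Suppose that $u$ is a local SOLA or a positive $\px$-superharmonic solution of \eqref{eq:local}.
\begin{itemize}
\item[(a)] If $(pr)^+<n$, then
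\[
  u\in\wL_\loc^{\frac{n\rx(\px-1)}{n-\px\rx}}(\Omega).
\]
In the superharmonic case this holds for all $p^->1$.
\item[(b)] If $p$ is H\"older continuous and $r^+<n$, then
\[
  |\nabla u|\in\wL_\loc^{\frac{n\rx(\px-1)}{n-\rx}}(\Omega).
\]
\end{itemize}
\end{theorem}

\begin{proof}
Let $\Omega'\Subset\Omega$. Theorem~\ref{thm:pointwise} applies to $u$; in part (b) we use Lemma~\ref{lem:sola} if $u$ is superharmonic. Since $R$ is fixed, the averages there are bounded uniformly in $x\in\Omega'$. Hence, almost everywhere in $\Omega'$,
\[
  |u|\le C'\big(1+\W^\mu_{1,p}\big)\ \text{ in case (a)},\qquad
  |\nabla u|\le C'\big(1+\W^\mu_{1/p,p}\big)\ \text{ in case (b)}.
\]
Theorem~\ref{thm:wolff} with $\alpha=1$ and $\alpha=1/p$ gives the two inclusions, and \eqref{eq:wolff-norm} gives the corresponding norm estimates.
\end{proof}

\end{document}
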